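\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Alt}{\operatorname{Alt}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\title{Integer invariants of permutation groups, by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blum-Smith proved that $\Z[x_1,\dots,x_n]^G$ is Cohen-Macaulay, and free over the symmetric polynomials, whenever the permutation group $G$ is generated by transpositions, double transpositions, and 3-cycles. His proof rests on a theorem of Lange in piecewise linear topology, and through it on the classification of reflection-rotation groups. We give a short proof that needs no topology, no classification, and no Stanley-Reisner rings. It produces an explicit basis of orbit sums, and it answers a question of Blum-Smith about shellability.
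\end{abstract}

\section{Background and motivation}

Let a group $G\subset S_n$ permute the variables of $R=\Z[x_1,\dots,x_n]$. The invariant ring $R^G$ is a finite module over the ring $R^{S_n}$ of symmetric polynomials. After tensoring with $\Q$ this module is always free, by the Hochster-Eagon theorem \cite{HE}. Over $\Z$ it need not be, as the cyclic group $C_4\subset S_4$ shows. The groups for which it is free were identified in stages.

\begin{itemize}
\item In 1984, Garsia and Stanton \cite{GS} showed how to read off a basis from a shelling of the quotient by $G$ of the Coxeter complex of $S_n$. They worked over $\Q$; Reiner adapted their method to arbitrary characteristic in the appendix to \cite{Hersh2}.
\item Shellings were found for Young subgroups \cite{GS}, for $A_n$ and the diagonal $S_m\subset S_{2m}$ by Reiner \cite{Reiner}, and for $S_2\wr S_m$ by Hersh \cite{Hersh1}.
\item In 2017, Blum-Smith \cite[Theorem 2.2.1]{BS} proved freeness for all groups generated by transpositions, double transpositions, and 3-cycles.
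\item In 2018, Blum-Smith and Marques \cite{BSM} published this theorem together with its converse. Campbell and Wehlau \cite{CW} have since given an algorithm that finds, for any given $G$, the primes at which freeness fails.
\end{itemize}

The only proof of Blum-Smith's theorem that we know of is the one in \cite{BS,BSM}. It uses Stanley-Reisner theory to convert the problem into one about the topology of $\R^n/G$, and then quotes Lange's theorem \cite{Lange} that this space is a piecewise linear manifold, possibly with boundary. Lange's theorem is proven case by case from the classification in \cite{LM}, with the Poincar\'e conjecture among its tools. Our purpose is to obtain Blum-Smith's theorem directly from its hypothesis.

\section{The result, and an outline of the proof}

\begin{thm}[Blum-Smith]\label{thm:main}
Suppose that transpositions, double transpositions, and 3-cycles generate $G\subset S_n$. Then $R^G$ is a free $R^{S_n}$-module and a Cohen-Macaulay ring.
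\end{thm}

The idea is to order the cosets in $S_n/G$ by the values that the invariants take on them, consulting the invariants of low degree first. Each coset then has a descent set, and the corresponding descent monomials give a basis. The order is tractable because of one identity: if $f$ is an invariant of least degree that is moved by a transposition $\sigma$, then $f-\sigma f$ is a constant times a product of differences $x_i-x_j$.

In section \ref{sec:stabilizers} we show that the hypothesis on $G$ passes to point stabilizers. In section \ref{sec:parallel} we use this to prove the identity by induction. In section \ref{sec:order} we deduce the property of the order that we need, and in section \ref{sec:basis} we write down the basis. Section \ref{sec:shellings} relates the proof to shellings. The only nonelementary input is a textbook fact that takes us from ``free'' to ``Cohen-Macaulay'' at the very end.

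\begin{notation}
We write $[n]=\{1,\dots,n\}$ and $\N=\{0,1,2,\dots\}$, and compose permutations from right to left. A permutation $g$ acts by $gx_i=x_{g(i)}$, and on exponent vectors $\alpha\in\N^n$ so that $gx^\alpha=x^{g\alpha}$. An \textbf{orbit sum} is the sum of the distinct monomials in one $G$-orbit. The orbit sums are a $\Z$-basis of $R^G$.

Let $T$ be the set of elements of $G$ that are products of at most two transpositions of $S_n$. It consists of the identity and the transpositions, double transpositions, and 3-cycles of $G$, and it is closed under inversion and under conjugation by $G$. \emph{From now on we assume that $T$ generates $G$.}
\end{notation}

\section{Point stabilizers}\label{sec:stabilizers}

We begin with an observation that is checked by looking at the three cycle types:
\begin{equation}\label{eq:peel}
\text{if $t\in T$ and $t(a)=b\neq a$, then $(ab)t$ is a transposition or the identity.}
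\end{equation}

\begin{lemma}\label{lem:stabilizer}
Let $a\in[n]$. The stabilizer $G_a$ is generated by $T\cap G_a$, and every point of the orbit $Ga$ has the form $t(a)$ with $t\in T$.
\end{lemma}

\begin{proof}
Let $N=\langle T\cap G_a\rangle$. Both assertions follow from $G=TN$. Since $T$ generates $G$, it is enough to show that $st\in TN$ for all $s,t\in T$. Put $b=t(a)$ and $c=s(b)$. For $r\in\{s,t\}$ we have $rT=Tr$, and $st$ lies in this set.

If such an $r$ fixes $a$, then $st\in Tr\subset TN$. If such an $r$ fixes $c$, write $st=ru$ with $u\in T$. Then $u(a)=c$, so $u^{-1}ru\in T\cap G_a$, and $st=u(u^{-1}ru)\in TN$.

We may therefore assume that $s$ and $t$ both move $a$ and $c$. Then $b\neq a,c$, and both move $b$ as well. If $c=a$, then
\[
st=\big((ab)s^{-1}\big)^{-1}\big((ab)t\big)
\]
lies in $T$ by \eqref{eq:peel}. If $c\neq a$, then $s$ and $t$ move three points in common, so they are even and together move at most five points. Thus either $st\in T$ or $st$ is a 5-cycle. In the latter case $s$ and $t$ are double transpositions, and they generate the symmetry group of a pentagon on these five points. Let $r$ be the reflection of the pentagon that fixes $a$. Then $r$ and $str$ are double transpositions, and $st=(str)r\in TN$.
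\end{proof}

\begin{remark}
The first assertion is a special case of the analogue of Steinberg's fixed point theorem stated in \cite[\S 8]{LM}, where it is obtained from the classification.
\end{remark}

\section{Parallel transpositions}\label{sec:parallel}

The goal of this section is to determine how a transposition outside $G$ acts on the invariants of lowest degree that it moves.

\begin{definition}
Transpositions $\sigma,\tau\in S_n$ are \textbf{parallel}, written $\sigma\parallel\tau$, if $\sigma\tau\in G$; equivalently $\sigma G=\tau G$, or $G\sigma=G\tau$.
\end{definition}

This is an equivalence relation, and conjugation by $G$ preserves it. If $(ab)\parallel(bc)$ with $a\neq c$, then $G$ contains both 3-cycles on $\{a,b,c\}$, so $(ab)\parallel(ac)$ too. Hence each $\sigma$ determines a partition of $[n]$ into \textbf{blocks}, such that for $i\ne j$ we have $(ij)\parallel\sigma$ exactly when $i$ and $j$ share a block. The number of transpositions parallel to $\sigma$ is
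\[
d(\sigma)=\sum_{K\text{ a block}}\binom{\#K}{2}.
\]

\begin{definition}
A \textbf{staircase} for $\sigma$ is a vector $\alpha\in\N^n$ whose entries on each block $K$ are $0,1,\dots,\#K-1$ in some order. Note that $x^\alpha$ has degree $d(\sigma)$.
\end{definition}

\begin{lemma}\label{lem:exchange}
Let $\alpha$ be a staircase for $\sigma$, and let $a,b$ be points of one $G$-orbit with $\alpha_a=\alpha_b=\max_i\alpha_i$. Then some $u\in G$ satisfies $u(a)=b$ and $u\alpha=\alpha$.
\end{lemma}

\begin{proof}
Assume $a\neq b$, so that $a$ and $b$ lie in different blocks. For any point $c$ with $\alpha_c>0$, let $c'$ be the point of its block with $\alpha_{c'}=0$. Then $s=(aa')(bb')\in G$. By lemma \ref{lem:stabilizer}, choose $t\in T$ with $t(a)=b$.

\emph{No 3-cycle of $G$ moves $a$.} Suppose one does, and let $A$ be its support. As $s$ and $t$ each move at most four points, the sets $sA$ and $tA$ both meet $A$. Alternating groups on two overlapping sets of size at least three generate the alternating group of the union, so $G\supset\Alt(A\cup sA\cup tA)$. This union contains $a,a',b$. Hence $(ab)\parallel(aa')$, which puts $b$ in the block of $a$, a contradiction.

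It follows that the block of $a$ is just $\{a,a'\}$, so every entry of $\alpha$ is $0$ or $1$. It also follows that $t$ is not a 3-cycle. If $t\alpha=\alpha$, take $u=t$. Otherwise $t=(ab)(ce)$ with $\alpha_c=1$ and $\alpha_e=0$, and there are two cases.

If $e\notin\{a',b'\}$, then $t$ fixes $a'$ and $b'$, and we take
\[
u=s\cdot tst=(aa')(bb')\cdot(ba')(ab')=(ab)(a'b').
\]
If $e\in\{a',b'\}$, we may assume $e=a'$ by the symmetry between $a$ and $b$. Conjugating the relation $(aa')\parallel(cc')$ by $t$ gives $(bc)\parallel(a'c')$. Conjugating this by $(bb')(cc')\in G$ gives $(b'c')\parallel(a'c)$. Since $t\in G$, we also have $(a'c)\parallel(ab)$. So $u=(ab)(b'c')$ lies in $G$.

In both cases $u$ interchanges $a$ and $b$ and fixes $\alpha$.
\end{proof}

\begin{prop}\label{prop:staircase}
If $\sigma\notin G$ is a transposition and $\alpha$ is a staircase for $\sigma$, then $\alpha$ and $\sigma\alpha$ lie in different $G$-orbits.
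\end{prop}

\begin{proof}
We use induction on $d(\sigma)$, for all groups satisfying our standing assumption at once. Suppose that $g\sigma\alpha=\alpha$ with $g\in G$.

If $d(\sigma)=1$, write $\sigma=(ab)$. Then $\alpha$ and $\sigma\alpha$ are the indicator vectors of $a$ and $b$, in some order, so $b\in Ga$. Choose $t\in T$ with $t(a)=b$. By \eqref{eq:peel}, $\sigma t$ is the identity or a transposition, and it differs from $\sigma$. The first possibility contradicts $\sigma\notin G$, and the second contradicts $d(\sigma)=1$.

If $d(\sigma)>1$, choose $a$ with $\alpha_a$ maximal. Some transposition parallel to $\sigma$ fixes $a$. Replacing $\sigma$ by it changes neither the blocks nor the coset $G\sigma$, so we may assume $\sigma(a)=a$. Put $b=g(a)=g\sigma(a)$. Since $g\sigma$ fixes $\alpha$, we have $\alpha_b=\alpha_a$. Replacing $g$ by $u^{-1}g$, with $u$ as in lemma \ref{lem:exchange}, we may assume $g\in G_a$.

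By lemma \ref{lem:stabilizer}, the group $G_a$ satisfies the standing assumption. The transpositions parallel to $\sigma$ with respect to $G_a$ are those parallel with respect to $G$ that fix $a$. There are fewer than $d(\sigma)$ of them, and the new blocks are obtained by splitting off $\{a\}$. So changing the entry $\alpha_a$ to $0$ gives a staircase for $\sigma$ with respect to $G_a$. It is still fixed by $g\sigma$, contrary to the induction hypothesis.
\end{proof}

\begin{cor}\label{cor:product}
A transposition $\sigma\notin G$ moves some element of $R^G$. If $f\in R^G$ is homogeneous, of least degree subject to $\sigma f\neq f$, then for some constant $\kappa\neq0$,
\[
f-\sigma f=\kappa\prod_{\substack{i<j\\ (ij)\parallel\sigma}}(x_i-x_j).
\]
\end{cor}

\begin{proof}
Let $\alpha$ be a staircase for $\sigma$. By proposition \ref{prop:staircase}, $\sigma$ moves the orbit sum of $x^\alpha$. Hence $f$ exists and $\deg f\leq d(\sigma)$. If $\tau=(ij)\parallel\sigma$, then $\tau f=\sigma f$, so $f-\sigma f=f-\tau f$ is divisible by $x_i-x_j$. This gives $d(\sigma)$ pairwise coprime linear factors of a nonzero polynomial of degree at most $d(\sigma)$.
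\end{proof}

\begin{remark}
Dividing $f-\sigma f$ by the equation of a mirror and comparing degrees is a classical device, familiar from the Vandermonde determinant and from Chevalley's theorem \cite{Chevalley}. The product above is a Specht polynomial.
\end{remark}

\section{An order on the cosets}\label{sec:order}

\begin{notation}
Identify $p\in S_n$ with the point $(p(1),\dots,p(n))\in\R^n$. Then $(gf)(p)=f(pg)$, so an invariant $f$ has a well-defined value $f(C)$ on each coset $C=pG$. List the orbit sums as $f_1,f_2,\dots$ in weakly increasing order of degree. For $C,C'\in S_n/G$, write $C\prec C'$ if
\[
(f_1(C),f_2(C),\dots)\ \text{ is lexicographically less than }\ (f_1(C'),f_2(C'),\dots).
\]
This is a total order, because invariants separate cosets: average over $G$ a real polynomial that equals $0$ on $C$ and $1$ on $C'$.

Let $s_k=(k,k+1)$, and for $J\subset[n-1]$ let $W_J=\langle s_k:k\in J\rangle$. These groups act on $S_n/G$ by left multiplication.
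\end{notation}

\begin{definition}
The \textbf{descent set} of a coset $C$ is
\[
D(C)=\{k\in[n-1]:s_kC\prec C\}.
\]
We call $C$ \textbf{$J$-minimal} if $D(C)\cap J=\varnothing$.
\end{definition}

The least element of a $W_J$-orbit is certainly $J$-minimal. We will show that no other element is. Two $J$-minimal cosets of the form $C$ and $s_kC$, with $k\in J$, must be equal, since otherwise $k$ is a descent of the greater one. The main case is that of two generators.

\begin{lemma}\label{lem:ranktwo}
If $\#J=2$, then each $W_J$-orbit in $S_n/G$ contains only one $J$-minimal coset.
\end{lemma}

\begin{proof}
Consider the orbit of $pG$, and put $V=p^{-1}W_Jp$. The orbit consists of the cosets $qG$ with $q\in W_Jp=pV$. The group $V$ is either generated by two disjoint transpositions or is the symmetric group on three points.

Suppose $V$ contains two distinct parallel transpositions. Their product generates the even subgroup of $V$, which therefore lies in $G$. The orbit is then $\{pG,s_kpG\}$ for any $k\in J$, and we are done. So assume that no two distinct transpositions in $V$ are parallel. In particular, one of them lies outside $G$. By corollary \ref{cor:product} there is a first orbit sum $f$ in our list that is not fixed by $V$.

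Let $z\in\R^n$ be the average of the points $q\in pV$. All these $q$ map a given $V$-orbit in $[n]$ onto the same interval of integers, and the entries of $z$ on that $V$-orbit equal the midpoint of the interval. So $z$ is fixed by $V$, and for $l,m$ in different $V$-orbits, $x_l-x_m$ has the same nonzero sign at $z$ as at every $q\in pV$. Put
\[
v_i=\frac{\partial f}{\partial x_i}(z).
\]
For a transposition $\sigma=(ij)\in V$, write $f-\sigma f=(x_i-x_j)h_\sigma$. Differentiating with respect to $x_i$ and evaluating at $z$ gives
\[
h_\sigma(z)=v_i-v_j.
\]
If $\sigma f=f$, then $v_i=v_j$. If $\sigma f\neq f$, then $f$ is the first orbit sum moved by $\sigma$, so corollary \ref{cor:product} applies. By our assumption on $V$, it shows that $h_\sigma$ is a nonzero constant times a product of factors $x_l-x_m$ with $l,m$ in different $V$-orbits. In this case $v_i\neq v_j$, and $h_\sigma(q)$ has the sign of $v_i-v_j$ for every $q\in pV$. Since some transposition in $V$ moves $f$, the vector $v$ is nonconstant on some $V$-orbit.

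Now let $qG$ be $J$-minimal, with $q\in pV$. Let $k\in J$, and define $i,j$ by $q(i)=k$ and $q(j)=k+1$. Then $s_kq=q\sigma$ with $\sigma=(ij)\in V$. If $v_i<v_j$, then
\[
f(q)-f(s_kq)=-h_\sigma(q)>0,
\]
while the orbit sums before $f$ agree at $q$ and $s_kq$. This would make $k$ a descent. Therefore $v_i\geq v_j$. In other words, $q$ ranks the points of each $V$-orbit in weakly decreasing order of $v$.

The nontrivial $V$-orbits are two pairs or one triple, and $v$ is nonconstant on one of them. So there is at most one tie to break. Thus at most two $q\in pV$ rank the points in this way, and if there are two, they differ by left multiplication by some $s_k$ with $k\in J$. They cannot give two different $J$-minimal cosets.
\end{proof}

\begin{prop}\label{prop:unique}
For every $J\subset[n-1]$, the only $J$-minimal coset in a $W_J$-orbit is its least element.
\end{prop}

\begin{proof}
A \emph{$J$-step} is a move from $C$ to $s_kC$ with $k\in D(C)\cap J$. Repeated $J$-steps from any coset $C$ end at a $J$-minimal coset. We show by induction along $\prec$ that this endpoint $e(C)$ does not depend on the steps chosen. It suffices to compare two different first steps, to $s_kC$ and $s_lC$. By lemma \ref{lem:ranktwo}, repeated $\{k,l\}$-steps lead from both of these to one coset $C'$. By induction, $e(s_kC)=e(C')=e(s_lC)$, as required.

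For any $C$ and any $k\in J$, the cosets $C$ and $s_kC$ are equal or are joined by a $J$-step. Hence $e$ is constant on $W_J$-orbits. Since $e$ fixes every $J$-minimal coset, each orbit contains just one.
\end{proof}

\begin{remark}
This last argument is Newman's diamond lemma \cite{Newman}. The same reduction to two generators was proven for the graphs of simple polytopes by Joswig, Kaibel, and K\"orner \cite[Theorem 5]{JKK}.
\end{remark}

\section{Why the invariant ring is Cohen-Macaulay}\label{sec:basis}

What remains is a leading term argument. It is the passage from shellings to bases due to Garsia and Stanton \cite{GS}, carried out directly in $R$.

\begin{notation}
A \textbf{partition} is a weakly decreasing vector $\lambda\in\N^n$. Put $J(\lambda)=\{k\in[n-1]:\lambda_k=\lambda_{k+1}\}$, so that $W_{J(\lambda)}$ is the stabilizer of $\lambda$. Let $m_\lambda$ be the sum of the distinct monomials in the $S_n$-orbit of $x^\lambda$. The $m_\lambda$ are a $\Z$-basis of $R^{S_n}$.

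For $\beta\in\N^n$ and $p\in S_n$, write $\beta p=(\beta_{p(1)},\dots,\beta_{p(n)})$. For a coset $C=pG$, let $[\lambda,C]$ be the orbit sum of $x^{\lambda p}$. Finally, define a partition $\delta(C)$ and an invariant $b_C$ by
\[
\delta(C)_j=\#\{k\in D(C):k\geq j\},\qquad b_C=[\delta(C),C].
\]
\end{notation}

\begin{thm}\label{thm:basis}
The orbit sums $b_C$, for $C\in S_n/G$, are a basis of $R^G$ over $R^{S_n}$.
\end{thm}

\begin{proof}
Every orbit sum has the form $[\lambda,C]$. It determines $\lambda$, and $[\lambda,C]=[\lambda,C']$ exactly when $C$ and $C'$ lie in the same $W_{J(\lambda)}$-orbit. Call the pair $(\lambda,C)$ \emph{standard} if $C$ is $J(\lambda)$-minimal. By proposition \ref{prop:unique}, the standard pairs index the orbit sums without repetition, so they index a $\Z$-basis of $R^G$.

A pair $(\lambda,C)$ is standard exactly when $\lambda_k>\lambda_{k+1}$ for all $k\in D(C)$, that is, when $\mu=\lambda-\delta(C)$ is a partition. So the standard pairs also index the products $m_\mu b_C$, with $\mu$ any partition and $C$ any coset. We must show that these products are a $\Z$-basis of $R^G$.

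Fix a standard pair $(\lambda,C)$, and write $\delta=\delta(C)$ and $\mu=\lambda-\delta$. Let $(\nu,C')$ be another standard pair, with $C'=qG$. The coefficient of $[\nu,C']$ in $m_\mu b_C$ is the number of ways to write $\nu q=\beta+\gamma$, with $x^\beta$ a term of $m_\mu$ and $x^\gamma$ a term of $b_C$. A partition is lexicographically greatest among its rearrangements, so any such expression gives
\[
\nu=\beta q^{-1}+\gamma q^{-1}\leq_{\mathrm{lex}}\mu+\delta=\lambda,
\]
with equality exactly when $\beta=\mu q$ and $\gamma=\delta q$. Hence the coefficient of $[\lambda,C']$ is $1$ if $x^{\delta q}$ is a term of $b_C$, and $0$ otherwise. The first case occurs exactly when $C'$ is in the $W_{J(\delta)}$-orbit of $C$. But $J(\delta)$ is the complement of $D(C)$, so $C$ is the least element of this orbit, by proposition \ref{prop:unique}. Therefore
\[
m_\mu b_C=[\lambda,C]+\big(\text{a $\Z$-linear combination of other standard }[\nu,C']\big),
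\]
where each of the other terms has $\nu<_{\mathrm{lex}}\lambda$, or has $\nu=\lambda$ and $C'\succ C$. In each degree, then, the products $m_\mu b_C$ are related to the orbit sums by a finite unitriangular integer matrix.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
By theorem \ref{thm:basis}, $R^G$ is a finite free $R^{S_n}$-module. By the fundamental theorem on symmetric polynomials, $R^{S_n}$ is a polynomial ring over $\Z$, and so is Cohen-Macaulay. For a flat local homomorphism $(A,\mathfrak m)\to B$ of noetherian local rings, $B$ is Cohen-Macaulay if $A$ and $B/\mathfrak mB$ are \cite[Theorem 2.1.7]{BH}. Apply this to the localizations of $R^{S_n}\subset R^G$. The fibers are artinian, hence Cohen-Macaulay, so $R^G$ is Cohen-Macaulay.
\end{proof}

\begin{example}
Let $G=\langle(1234),(13)\rangle\subset S_4$, and arrange the list so that the first nonsymmetric orbit sum is $f=x_1x_3+x_2x_4$. A coset $pG$ is determined by the splitting of $[4]$ into $\{p(1),p(3)\}$ and $\{p(2),p(4)\}$. We find:
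\[
\begin{array}{c|c|c|c|c}
C & f(C) & D(C) & \delta(C) & \text{a term of } b_C\\ \hline
14\,|\,23 & 10 & \varnothing & (0,0,0,0) & 1\\
13\,|\,24 & 11 & \{1,3\} & (2,1,1,0) & x_1^2x_2x_3\\
12\,|\,34 & 14 & \{2\} & (1,1,0,0) & x_1x_3
\end{array}
\]
This recovers the basis computed in \cite[\S 2.8.3]{BS}.
\end{example}

\section{Shellings, and a question}\label{sec:shellings}

The proof made no use of cell complexes, but it has a consequence for them. Let $\Sigma$ be the Coxeter complex of $S_n$. The faces of $\Sigma/G$ are the pairs $(J,O)$, where $J\subset[n-1]$ and $O$ is a $W_J$-orbit in $S_n/G$. The facets are the cosets themselves, with $J=\varnothing$, and $(J,O)$ lies in precisely the facets belonging to $O$. Blum-Smith asked in \cite[\S 2.9.3]{BS} whether $\Sigma/G$ is shellable for the groups of theorem \ref{thm:main}, and whether this can be proven uniformly. Both answers are yes.

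\begin{cor}
The order $\prec$ is a shelling of $\Sigma/G$.
\end{cor}

\begin{proof}
By proposition \ref{prop:unique}, the face $(J,W_JC)$ of a facet $C$ lies in an earlier facet exactly when $J$ meets $D(C)$. So $C$ meets the union of the earlier facets in the union of its codimension one faces $(\{k\},W_{\{k\}}C)$ with $k\in D(C)$.
\end{proof}

We have not reproven Lange's theorem, which covers all finite groups generated by reflections and rotations of $\R^n$. Sections \ref{sec:stabilizers} and \ref{sec:parallel} use the fact that our groups consist of permutations. The definition of $\prec$, however, makes sense more widely.

\begin{question}
Let $G$ be a subgroup of an arbitrary finite real reflection group, and suppose $G$ is generated by reflections and rotations. Does ordering the chambers by the values of the $G$-invariants, along a suitable regular orbit, give a shelling of the quotient of the Coxeter complex by $G$?
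\end{question}

\end{document}
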